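\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\bfm}{\boldsymbol m}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bi}{\boldsymbol i}

\begin{document}

\title[Ultrametricity in the nonhierarchical Perceptron GREM]{On fluctuations and ultrametricity \\ in the nonhierarchical Perceptron GREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
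We compute the log-partition function of the nonhierarchical Perceptron GREM up to a term of order one, at all temperatures and for every measurable potential with exponential moments. We also give a necessary and sufficient condition for the Gibbs measure to be asymptotically ultrametric. For non-lattice potentials the rescaled partition function and the overlaps converge in law, and in the ultrametric case the limit is a Ruelle cascade.
\end{abstract}

\maketitle

\section{Introduction}

The Parisi theory of mean field spin glasses \cite{mpv} predicts the limiting free energy. It also predicts that the Gibbs measure is organized along a tree, with weights given by Ruelle's cascades \cite{ru}. For models of Sherrington-Kirkpatrick type, the free energy was established by Guerra \cite{g} and Talagrand \cite{t}, and Panchenko \cite{pu} deduced ultrametricity from the Ghirlanda-Guerra identities. For Derrida's generalized random energy model \cite{d}, the GREM, Bovier and Kurkova \cite{boku} proved both predictions directly, but there the tree is part of the definition.

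To see how a tree can arise by itself, Bolthausen and Kistler introduced a nonhierarchical Gaussian GREM. They computed its free energy in \cite{bk06}, and its Gibbs measure, under irreducibility conditions, in \cite{bk09}. They also introduced nonlinear, non-Gaussian models. With one level, both the free energy and the low temperature Gibbs measure are known \cite{bk08}. With several hierarchical levels one obtains the \emph{Perceptron GREM}, whose free energy is computed in \cite{bk12}. A description of its Gibbs measure by Ruelle cascades is announced there, but to our knowledge it has not appeared. Kistler and Sebastiani \cite{ks} then considered the model which is both nonlinear and nonhierarchical. For bounded continuous potentials they proved that its free energy is the minimum of the Parisi functionals of all hierarchical coarse-grainings. Sebastiani and Schmidt \cite{ss} have since extended the hierarchical Parisi formula to certain nonlinear functionals of the empirical measure. The results of \cite{bk12,ks,ss} determine the log-partition function in volume $N$ up to an error $o(N)$, which is too coarse to decide whether the Gibbs measure is ultrametric.

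Here we reduce the error in the theorem of \cite{ks} to order one, and we decide the question of ultrametricity. No continuity, boundedness, irreducibility or genericity is assumed, and critical temperatures are included. Under a non-lattice condition we obtain convergence in law as well.

The mechanism is the following. Relative entropy with respect to a product measure is supermodular, a classical fact \cite{fu}. Hence the entropy constraints which are saturated in the Boltzmann-Gibbs principle form a distributive lattice. This lattice splits the frozen species into \emph{clusters}. Each cluster produces one logarithmic correction and one generation of Poisson points, and ultrametricity holds exactly when the clusters are totally ordered.

Several ingredients come from earlier work. The generalized Gibbs measure and the derivative of the Parisi functional are from \cite{bk12}. Tilting followed by a local limit estimate is the method of \cite{bk08}. Gaussian cone probabilities attached to critical subsets appear in \cite{boku,bk09}, and truncated second moments are surveyed in \cite{ki}. The new difficulty is that, for a nonlinear potential, the central limit fluctuations of each generation change the intensity of the later ones.

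As in \cite{ks}, our Hamiltonian is linear in the empirical measure; the functionals of \cite{ss} are not treated. When ultrametricity fails, we obtain the limit law through a recursive construction and not in closed form.

\section{Definition of the model and main results}

Let $I=\{1,\dots,n\}$ be the set of species, and let $\cP_A$ be the family of nonempty subsets of $A\subset I$. Fix $\gamma_1,\dots,\gamma_n>0$ and put
\[
\gamma(A)=\sum_{j\in A}\gamma_j,\qquad \Sigma_A=\prod_{j\in A}\{1,\dots,\lceil e^{\gamma_jN}\rceil\}.
\]
The set $\Sigma_\emptyset$ is a single point. We call $A$ the \emph{support} of $a\in\Sigma_A$, and write $a_J$ for the restriction of $a$ to $J\subset A$. The \emph{overlap} of $a\in\Sigma_A$ and $a'\in\Sigma_{A'}$ is the set $q(a,a')=\{j\in A\cap A':a_j=a'_j\}$.

Let $\mu_J$, $J\in\cP_I$, be probability measures on a Polish space $S$, and let $\mu=\bigotimes_J\mu_J$. The disorder consists of independent variables $X^J_{a,i}$ with law $\mu_J$, where $a\in\mathbb N^J$ and $i\ge1$. For $a\in\Sigma_A$ set $X_{a,i}=(X^J_{a_J,i})_{J\in\cP_A}$. Throughout, $\phi:S^{\cP_I}\to\R$ is measurable and
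\begin{equation}\label{mom}
\int e^{t|\phi|}\,d\mu<\infty\qquad\text{for all }t>0.
\end{equation}
The inverse temperature is absorbed in $\phi$. The Hamiltonian, the partition function and the Gibbs measure on $\Sigma_I$ are
\[
H_N(\alpha)=\sum_{i\le N}\phi(X_{\alpha,i}),\qquad Z_N=\frac1{|\Sigma_I|}\sum_{\alpha}e^{H_N(\alpha)},\qquad \cG_N(\alpha)=\frac{e^{H_N(\alpha)}}{|\Sigma_I|Z_N}.
\]

Let $\cF_A$ be the $\sigma$-field on $S^{\cP_I}$ generated by the coordinates $x_J$, $J\in\cP_A$. Given $\bfm\in(0,1]^I$, list the species so that $m_{j_1}\le\dots\le m_{j_n}$. We call such a listing \emph{admissible}. With $T_k=\{j_1,\dots,j_k\}$, define
\begin{equation}\label{rec}
\phi_{I}=\phi,\qquad \phi_{T_{k-1}}=\frac1{m_{j_k}}\log E_\mu\big[e^{m_{j_k}\phi_{T_k}}\,\big|\,\cF_{T_{k-1}}\big].
\end{equation}
The Parisi functional and the generalized Gibbs measure are
\begin{equation}\label{PG}
P(\bfm)=\phi_\emptyset+\sum_{j\in I}\gamma_j\Big(\frac1{m_j}-1\Big),\qquad
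\frac{dG}{d\mu}=\exp\sum_{k=1}^n m_{j_k}(\phi_{T_k}-\phi_{T_{k-1}}).
\end{equation}
Consecutive steps of \eqref{rec} with equal parameters merge into one step, so $P$ and $G$ do not depend on how ties are broken. Minimizing $P$ means minimizing over all chains $(T_k)$ and all ordered parameters.\footnote{We normalize $P$ as in \cite{bk12}: the term $-\gamma(I)$ accounts for the factor $|\Sigma_I|^{-1}$ in $Z_N$.} Write $H_A(\nu)$ for the relative entropy of $\nu$ with respect to $\mu$ on $\cF_A$.

The main result of \cite{ks} concerns bounded continuous $\phi$ and $\gamma_j=(\log 2)/n$. It says that $N^{-1}\log Z_N$ converges almost surely to
\begin{equation}\label{dual}
f=\min_{\bfm\in(0,1]^I}P(\bfm)=\max\Big\{\int\phi\,d\nu-H_I(\nu):\ H_A(\nu)\le\gamma(A)\text{ for all }A\subset I\Big\}.
\end{equation}
We do not use this result. Our starting point is a more precise form of the duality.

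\begin{prop}\label{parisi}
Under \eqref{mom}, the two sides of \eqref{dual} agree. The minimizer $\bfm$ is unique, and the associated measure $G$ is the unique maximizer. Call $A\subset I$ \emph{saturated} if $H_A(G)=\gamma(A)$. Unions and intersections of saturated sets are saturated, and so is $\{j:m_j\le t\}$ for every $t<1$.
\end{prop}

Let $\bfm$ be the minimizer, and let $F=\{j:m_j<1\}$ be the set of \emph{frozen} species. If $j$ lies in a saturated set, let $\langle j\rangle$ be the smallest such set. Join $i,j\in F$ by an edge if
\[
m_i=m_j\qquad\text{and}\qquad i\in\langle j\rangle .
\]
The \emph{clusters} are the connected components of this undirected graph, and $m_C$ is the value of $\bfm$ on the cluster $C$. We number the clusters so that $m_{C_1}\le\dots\le m_{C_d}$, and put $A_k=C_1\cup\dots\cup C_k$ and $A_0=\emptyset$. Finally,
\[
\cD=\{\text{saturated sets which are unions of clusters}\},\qquad
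\Theta_N=Nf-\frac{\log N}{2}\sum_{k=1}^d\frac1{m_{C_k}}.
\]
The family $\cD$ contains $\emptyset$ and is closed under unions and intersections.

\begin{teor}\label{thm1}
The sequence $\log Z_N-\Theta_N$ is tight. Moreover, $N^{-1}\log Z_N\to f$ almost surely.
\end{teor}

The same objects determine the geometry of the Gibbs measure. Let $\alpha^1,\alpha^2,\dots$ be independent samples from $\cG_N$, and put $q_{ll'}=q(\alpha^l,\alpha^{l'})$. Probabilities involving the samples include the average over the disorder. We call the model \emph{ultrametric} if
\begin{equation}\label{ultra}
\PP\big[\,|q_{23}|<\min(|q_{12}|,|q_{13}|)\,\big]\longrightarrow0 .
\end{equation}

\begin{teor}\label{thm2}
If $A\notin\cD$, then $\PP[q_{12}=A]\to0$. If $A\in\cD$, then $\liminf_N\PP[q_{12}=A]>0$. The model is ultrametric if and only if $\cD$ is totally ordered by inclusion. Otherwise the probability in \eqref{ultra} has a positive lower limit.
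\end{teor}

Each $A_k$ is an initial segment of an admissible listing, so $\phi_{A_k}$ is defined by \eqref{rec}. We call $\phi$ \emph{non-lattice} if, for all $1\le k\le d$ and $t\neq0$, the function $\exp(it\phi_{A_k})$ is not $\mu$-a.s.\ equal to an $\cF_{A_{k-1}}$-measurable function.

We recall the Ruelle cascade with parameters $0<\bar m_1<\dots<\bar m_d<1$, see \cite{ru} and \cite[Chapter 2]{pb}. Consider the rooted tree with leaves $\mathbb N^d$. Independently for each vertex of depth $k-1$, label its children by the points of a Poisson process on $(0,\infty)$ with intensity $\bar m_ku^{-\bar m_k-1}du$. The weight $v_{\bi}$ of a leaf is the product of the labels along its path. The sum $\mathcal Z=\sum v_{\bi}$ is a finite, positive, $\bar m_1$-stable variable; for $d=0$ we have $\mathcal Z=1$. Let $\bi^1,\bi^2,\dots$ be independent samples from $(v_{\bi}/\mathcal Z)$, and let $\bi\wedge\bi'$ be the depth of the last common ancestor of two leaves.

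\begin{teor}\label{thm3}
If $\phi$ is non-lattice, then $\big(e^{-\Theta_N}Z_N,(q_{ll'})_{l<l'}\big)$ converges in law. If in addition $\cD$ is totally ordered, then $m_{C_1}<\dots<m_{C_d}$ and the limit is
\[
\big(c_\phi\,\mathcal Z,\ (A_{\bi^l\wedge\bi^{l'}})_{l<l'}\big),
\]
for the cascade with parameters $\bar m_k=m_{C_k}$. The constant $c_\phi\in(0,\infty)$ is given by the Gaussian integrals \eqref{const}.
\end{teor}

In the second case it follows that $\PP[q_{12}=A_k]\to\bar m_{k+1}-\bar m_k$, where $\bar m_0=0$ and $\bar m_{d+1}=1$. So the minimizer in \eqref{dual} is the distribution function of the overlap, as the Parisi theory predicts. The next result shows that ultrametricity can fail only through an exact decoupling.

\begin{cor}\label{cor}
\emph{(i)} If the model is not ultrametric, then for some $k$ and some $B\subsetneq A_k$ the function $\phi_{A_k}$ is the sum of an $\cF_{A_{k-1}}$-measurable and an $\cF_B$-measurable function.

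\emph{(ii)} Suppose that $S=\R$, that the $\mu_J$ have no atoms, and that $\phi$ is strictly increasing in each coordinate. Then $\phi$ is non-lattice, the model is ultrametric, and the limit is a Ruelle cascade.
\end{cor}

Part (ii) covers the perceptron potentials $\phi(x)=g(\sum_Jx_J)$ with $g$ strictly increasing, at all temperatures. The model of \cite{bk12} is the case where $\phi$ depends only on the coordinates $x_{\{1,\dots,k\}}$. There, only the sets $\{1,\dots,k\}$ can be saturated, so $\cD$ is totally ordered. The models of \cite{bk06,bk09}, irreducible or not, are the case of linear $\phi$ and Gaussian $\mu$.

The minimal chain alone does not determine $\Theta_N$. Take $n=3$, $\gamma_j=1/2$, standard Gaussian $\mu_J$, and $\phi=3x_{\{1\}}+3x_{\{2\}}+2x_{\{1,2,3\}}$. Then $\bfm=(\frac13,\frac13,\frac12)$, the measure $G$ shifts these three coordinates by one, and both sides of \eqref{dual} equal $13/2$. We get $\cD=\{\emptyset,\{1\},\{2\},\{1,2\},I\}$, so the model is not ultrametric, and the correction is $-4\log N$. Its optimal coarse-graining replaces $x_{\{2\}}$ by $x_{\{1,2\}}$. This leaves $f$ and $\bfm$ unchanged, but the correction becomes $-\frac52\log N$.

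\section{The Parisi variational principle}

This section proves Proposition \ref{parisi} and describes the saturated sets. Identities between functions on $S^{\cP_I}$ hold $\mu$-a.s., or equivalently $G$-a.s. For any $\bfm$, with $G$ as in \eqref{PG}, put
\[
\ell_A=\log E_\mu\Big[\frac{dG}{d\mu}\,\Big|\,\cF_A\Big],\qquad s(A)=\gamma(A)-H_A(G)=\gamma(A)-E_G\ell_A .
\]
By \eqref{rec},
\begin{equation}\label{incr}
\ell_{T_k}-\ell_{T_{k-1}}=m_{j_k}(\phi_{T_k}-\phi_{T_{k-1}}).
\end{equation}

Let $\mathcal E$ be the vector space of functions satisfying \eqref{mom}. For $g\in\mathcal E$ and $0<m\le2$, Jensen's inequality gives
\[
\Big|\frac1m\log E_\mu[e^{mg}|\cF_A]\Big|\le\frac12\log E_\mu[e^{2|g|}|\cF_A]\in\mathcal E .
\]
So every $\ell_A$ lies in $\mathcal E$, and has all moments under $G$. Moreover, for a fixed listing, the $\phi_{T_k}$ are dominated by one element of $\mathcal E$, uniformly in $\bfm\in(0,2]^I$. We may therefore differentiate \eqref{rec} in $w_j=1/m_j$ under the integral sign. The derivative of $\phi_{T_{k-1}}$ in $w_{j_k}$ is $-E_G[\ell_{T_k}-\ell_{T_{k-1}}|\cF_{T_{k-1}}]$, and each remaining step of the recursion takes a conditional $G$-expectation of it. Thus, as in \cite{bk12}, the expression \eqref{PG} for a fixed listing is continuously differentiable, with
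\begin{equation}\label{der}
\frac{\partial P}{\partial w_{j_k}}=s(T_k)-s(T_{k-1}).
\end{equation}
In particular $P$ is continuous. Since $\phi_\emptyset\ge E_\mu\phi$, it tends to infinity as $\min_jm_j\to0$, so it has a minimizer.

\begin{lem}\label{sub}
For all $A,B\subset I$ we have $s(A)+s(B)\ge s(A\cup B)+s(A\cap B)$, with equality if and only if
\begin{equation}\label{mod}
\ell_A+\ell_B=\ell_{A\cup B}+\ell_{A\cap B}.
\end{equation}
\end{lem}

\begin{proof}
Since $\cP_A\cap\cP_B=\cP_{A\cap B}$, the fields $\cF_A$ and $\cF_B$ are conditionally independent under $\mu$ given $\cF_{A\cap B}$. Hence $\exp(\ell_A+\ell_B-\ell_{A\cap B})\,d\mu$ is a probability measure. The relative entropy of $G$ with respect to it, on $\cF_{A\cup B}$, is the difference of the two sides of the inequality.
\end{proof}

From now on $\bfm$ is a minimizer. Let $\bar m_1<\dots<\bar m_r$ be its values below one, and let $\bar m_{r+1}=1$. Put $F_0=\emptyset$ and $F_l=\{j:m_j\le\bar m_l\}$, so that $F_r=F$ and $F_{r+1}=I$.

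\begin{lem}\label{feas}
We have $s\ge0$, and $s(F_l)=0$ for $l\le r$. If $A$ and $B$ are saturated, then so are $A\cup B$ and $A\cap B$, and \eqref{mod} holds.
\end{lem}

\begin{proof}
Let $F_{l-1}\subset A\subset F_l$ with $l\le r+1$. Then $A$ is an initial segment of an admissible listing. This listing stays admissible when we add $\epsilon>0$ to all $w_j$, $j\in A$. By \eqref{der} and minimality, $s(A)\ge0$. If $A=F_l$ with $l\le r$, then small negative $\epsilon$ are allowed too, so $s(F_l)=0$.

For arbitrary $A$ and $1\le l\le r+1$, Lemma \ref{sub} now gives
\[
s(A\cap F_l)\ge s(A\cap F_{l-1})+s\big((A\cap F_l)\cup F_{l-1}\big)-s(F_{l-1})\ge s(A\cap F_{l-1}).
\]
Hence $s(A)\ge s(\emptyset)=0$. The last assertion follows from $s\ge0$ and Lemma \ref{sub}.
\end{proof}

We next use Birkhoff's description of a lattice of sets \cite{bi}. Partition the largest saturated set into \emph{blocks}, the classes of the relation $\langle i\rangle=\langle j\rangle$. Write $\langle b\rangle$ for the common value on the block $b$, and order the blocks by $b\preceq b'$ if $b\subset\langle b'\rangle$. By Lemma \ref{feas}, the saturated sets are exactly the unions of downward closed families of blocks. In particular $\langle b\rangle\setminus b$ is saturated. Put
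\[
\lambda_b=\ell_{\langle b\rangle}-\ell_{\langle b\rangle\setminus b}.
\]

\begin{lem}\label{blocks}
Let $B$ be saturated. Then $\ell_B=\sum_{b\subset B}\lambda_b$. No nontrivial linear combination of the $\lambda_b$, $b\not\subset B$, is $\cF_B$-measurable.
\end{lem}

\begin{proof}
Suppose that $B'$ and $B'\cup b$ are saturated, with $b\not\subset B'$. Applying \eqref{mod} to $B'$ and $\langle b\rangle$ gives $\lambda_b=\ell_{B'\cup b}-\ell_{B'}$. Adding the blocks of $B$ one at a time, in an order compatible with $\preceq$, proves the first claim.

In the same situation $E_\mu[e^{\lambda_b}|\cF_{B'}]=1$, whereas $E_G\lambda_b=\gamma(b)>0$. So $\lambda_b$ is not $\cF_{B'}$-measurable. For the second claim, add the remaining blocks to $B$ in an order compatible with $\preceq$, and apply this observation to the last block with a nonzero coefficient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parisi}]
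Let $\theta_l=1/\bar m_l-1/\bar m_{l+1}>0$. Summing \eqref{incr} by parts,
\begin{equation}\label{dec}
\phi=\phi_\emptyset+\ell_I+\sum_{l=1}^r\theta_l\ell_{F_l},\qquad P(\bfm)=\phi_\emptyset+\sum_{l=1}^r\theta_l\gamma(F_l).
\end{equation}
Let $\nu$ satisfy the constraints in \eqref{dual}. As $H_I(\nu)<\infty$, the elements of $\mathcal E$ are $\nu$-integrable. Also $\int\ell_A\,d\nu\le H_A(\nu)\le\gamma(A)$. Writing $H(\nu|G)$ for the relative entropy, we obtain
\[
\int\phi\,d\nu-H_I(\nu)\le P(\bfm)-H(\nu|G).
\]
By Lemma \ref{feas}, the measure $\nu=G$ satisfies the constraints and gives equality. This proves \eqref{dual} and shows that $G$ is the only maximizer. So $G$, the blocks and the $\lambda_b$ are the same for all minimizers.

Each minimizer is constant on blocks and equals one outside them, because the $F_l$, $l\le r$, are saturated. By \eqref{dec}, the function $\phi-\ell_I-\sum_b(1/m_b-1)\lambda_b$ is constant. By Lemma \ref{blocks} with $B=\emptyset$, this determines $\bfm$. The other claims are in Lemma \ref{feas}.
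\end{proof}

We record some facts on clusters. Each cluster $C$ is a union of blocks, and we put $\lambda_C=\sum_{b\subset C}\lambda_b$. If $j\in C\subset F_l\setminus F_{l-1}$, then $\langle j\rangle\subset F_{l-1}\cup C$. Therefore the union of $F_{l-1}$ with any family of clusters contained in $F_l$ belongs to $\cD$. In particular $A_k\in\cD$. Let $D_k\subset A_k$ be the smallest element of $\cD$ containing $C_k$, and let $D_k^-=D_k\cap A_{k-1}=D_k\setminus C_k$. Then $D_k^-\in\cD$, the function $\lambda_{C_k}$ is $\cF_{D_k}$-measurable, and
\begin{equation}\label{step}
\lambda_{C_k}=\ell_{D\cup C_k}-\ell_D\qquad\text{for all }D\in\cD\text{ with }D_k^-\subset D\subset A_{k-1}.
\end{equation}
Every element of $\cD$ is a union of sets $D_k$. Hence $\cD$ is totally ordered if and only if $D_k=A_k$ for all $k$. In that case $\cD=\{A_0,\dots,A_d\}$ and the $m_{C_k}$ are distinct.

\section{The free energy}

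This section proves Theorem \ref{thm1}, with enough detail to yield the other results afterwards. The letter $c$ denotes positive constants that do not depend on $N$, and ``w.h.p.'' means with probability tending to one. We use three classical facts.

\begin{itemize}
\item[(E)] (Esseen \cite{es}.) If $U_1,U_2,\dots$ are i.i.d.\ in $\R^l$ and their law is not carried by an affine hyperplane, then $\sup_z\PP[U_1+\dots+U_N\in z+[0,1]^l]\le cN^{-l/2}$.
\item[(S)] (Selberg, see \cite{va}.) For a bounded interval $U$ and $t_0>0$, there are continuous integrable functions $\psi_-\le1_U\le\psi_+$ with $\int\psi_\pm=|U|\pm2\pi/t_0$, whose transforms $\hat\psi_\pm(t)=\int e^{-ity}\psi_\pm(y)dy$ vanish outside $[-t_0,t_0]$.
\item[(CS)] (Chen-Stein, \cite[Theorem 1]{agg}.) Let $(\mathsf B_x)$ be finitely many Bernoulli variables. Suppose each $x$ has a set of neighbors, containing $x$, such that $\mathsf B_x$ is independent of the family of its non-neighbors. Then $|\PP[\sum\mathsf B_x=0]-e^{-\sum\E\mathsf B_x}|\le b_1+b_2$. Here $b_1$ is the sum of $\E\mathsf B_x\,\E\mathsf B_{x'}$ over ordered pairs of neighbors, and $b_2$ is the sum of $\E[\mathsf B_x\mathsf B_{x'}]$ over ordered pairs of distinct neighbors.
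\end{itemize}

We also need a limit theorem which is local in one direction only. Let $\zeta$ be a Gaussian vector with mean $z$ and covariance $\Gamma$, and let $h$ be a vector with $\sigma^2=h\cdot\Gamma h>0$. Denote by $\kappa_{z,\Gamma}$ the law of $\zeta$ given $h\cdot\zeta=0$, multiplied by the density of $h\cdot\zeta$ at zero. This finite measure depends weakly continuously on $z$.

\begin{lem}\label{llt}
For each $N$ let $\eta_1,\dots,\eta_N$ be independent centered vectors in a fixed Euclidean space. Assume that $N^{-1}\sum\operatorname{Cov}\eta_i\to\Gamma$, that $N^{-1}\sum E|\eta_i|^3$ is bounded, and that $\limsup N^{-1}\sum E|h\cdot\eta_i|^3\le\tau$. Let $z_N\to z$ and
\[
\Xi=z_N+N^{-1/2}\sum_i\eta_i,\qquad Y=\sqrt N\,h\cdot\Xi+\tfrac12\log N .
\]
There is $L=L(\sigma,\tau)$ with the following property. If $U$ is a bounded interval and $g\ge0$ is bounded and $\kappa_{z,\Gamma}$-a.e.\ continuous, then all limit points of $\sqrt N\,E[g(\Xi);Y\in U]$ lie between the two numbers $(|U|\pm L)\int g\,d\kappa_{z,\Gamma}$.

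One can take $L=0$ if $N^{-1}\sum|Ee^{ith\cdot\eta_i}|^2\to\chi(t)$ for all rational $t$, where $\chi$ is continuous and $\chi(t)<1$ for all $t\ne0$.
\end{lem}

\begin{proof}
Let $\tilde\eta_i$ be the difference of two independent copies of $\eta_i$, and set
\[
\Delta_N(v)=\frac1N\sum_i\big(1-|Ee^{iv\cdot\eta_i}|^2\big)=\frac2N\sum_iE\sin^2\frac{v\cdot\tilde\eta_i}2 .
\]
The function $\sqrt{\Delta_N}$ is even, subadditive and at most $c|v|$. So it is Lipschitz uniformly in $N$. From $1-\cos x\ge x^2/2-|x|^3/6$ we find $t_0=t_0(\sigma,\tau)>0$ and $\epsilon>0$ such that, for large $N$,
\begin{equation}\label{cf}
\Delta_N(th)\ge\epsilon t^2\qquad\text{for }|t|\le t_0 .
\end{equation}
Under the additional assumption, $\Delta_N(th)\to1-\chi(t)$ locally uniformly. Then \eqref{cf} holds for every $t_0$, with $\epsilon$ depending on $t_0$.

Let $\psi\ge0$ be continuous and integrable, with $\hat\psi$ supported in $[-t_0,t_0]$. Fourier inversion gives
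\[
\sqrt N\,E[\psi(Y)e^{iv\cdot\Xi}]=\frac1{2\pi}\int_{|x|\le t_0\sqrt N}\hat\psi\Big(\frac x{\sqrt N}\Big)\,e^{\frac{ix\log N}{2\sqrt N}}\,Ee^{i(v+xh)\cdot\Xi}\,dx .
\]
The last factor tends to $Ee^{i(v+xh)\cdot\zeta}$ by Lyapunov's central limit theorem. By subadditivity and \eqref{cf}, its modulus is at most
\[
\exp\Big[-\frac N2\Delta_N\Big(\frac{v+xh}{\sqrt N}\Big)\Big]\le\exp\Big[-\frac{\epsilon x^2}4+c|v|^2\Big].
\]
By dominated convergence the limit is $\int\psi$ times $\frac1{2\pi}\int Ee^{i(v+xh)\cdot\zeta}dx$, and the latter is the Fourier transform of $\kappa_{z,\Gamma}$. L\'evy's continuity theorem gives $\sqrt NE[\psi(Y)g(\Xi)]\to\int\psi\int g\,d\kappa_{z,\Gamma}$. Apply this to the functions $\psi_+$ and $\psi_+-\psi_-$ from (S). The claim follows with $L=2\pi/t_0$. Under the additional assumption, let $t_0\to\infty$.
\end{proof}

\subsection*{The relevant configurations}
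Let $\cH_A$ be the $\sigma$-field generated by the disorder variables with $J\subset A$. If the support of $a$ contains $A$, put
\[
\Lambda_A(a)=\sum_{i\le N}\ell_A(X_{a,i})-N\gamma(A).
\]
For $D\in\cD$, $a\in\Sigma_D$ and a cluster $C\subset D$, put
\[
Y_C(a)=\sum_{i\le N}\lambda_C(X_{a,i})-N\gamma(C)+\tfrac12\log N .
\]
If $D$ consists of $d(D)$ clusters, then $\Lambda_D=\sum_{C\subset D}Y_C-\frac12d(D)\log N$. By \eqref{dec}, we have $\phi=\phi_\emptyset+\sum_C\lambda_C/m_C+\ell_I-\ell_F$. This gives the exact identity
\begin{equation}\label{Z}
\tilde Z_N:=\frac{|\Sigma_I|}{e^{N\gamma(I)}}\,e^{-\Theta_N}Z_N=\sum_{a\in\Sigma_F}u(a),\qquad u(a)=W(a)\exp\sum_C\frac{Y_C(a)}{m_C},
\end{equation}
where
\[
W(a)=\sum_{\alpha:\,\alpha_F=a}w(\alpha),\qquad w(\alpha)=e^{\Lambda_I(\alpha)-\Lambda_F(\alpha)} .
\]
Note that $|\Sigma_A|e^{-N\gamma(A)}\to1$ for every $A$. In particular $\E[W(a)|\cH_F]\to1$, and this conditional mean is deterministic.

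Let $a\in\Sigma_A$ and $a'\in\Sigma_{A'}$ have overlap $Q$. They share exactly the variables with $J\subset Q$. Hence $\exp[\ell_A(X_{a,i})+\ell_{A'}(X_{a',i})-\ell_Q(X_{a,i})]$ is a probability density with respect to $\PP$. Let $G_{A,A',Q}$ be the law which it gives to $(X_{a,i},X_{a',i})$. The two marginals of this law are marginals of $G$. There are at most $|\Sigma_A||\Sigma_{A'}|/|\Sigma_Q|$ such pairs. So, writing $X_a=(X_{a,i})_{i\le N}$, we have for all $\Psi\ge0$
\begin{equation}\label{tilt}
\E\sum_{q(a,a')=Q}e^{\Lambda_A(a)+\Lambda_{A'}(a')-\Lambda_Q(a)}\,\Psi(X_a,X_{a'})\le c\int\Psi\,dG_{A,A',Q}^{\otimes N}.
\end{equation}
The case $A=A'=Q$ reads
\begin{equation}\label{tilt1}
\E\sum_{a\in\Sigma_A}e^{\Lambda_A(a)}\Psi(X_a)\le c\int\Psi\,dG^{\otimes N}.
\end{equation}

For $K\ge1$ and $D\in\cD$, the \emph{relevant} configurations with support $D$ are the elements of
\[
R_D=R_D(K)=\{a\in\Sigma_D:\ |Y_C(a)|\le K\text{ for all clusters }C\subset D\}.
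\]

\begin{prop}\label{local}
The sequence $\tilde Z_N$ is tight in $[0,\infty)$, and for every $\epsilon>0$
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\PP\Big[\sum_{a\in\Sigma_F\setminus R_F(K)}u(a)>\epsilon\Big]=0 .
\]
\end{prop}

\begin{proof}
For $d=0$ it suffices to note that $\E W\le c$. Let $d\ge1$. For $y=(y_C)\in\mathbb Z^d$ write $y(D)=\sum_{C\subset D}y_C$ and $|y|=\max|y_C|$. Let $M_D(y)$ be the number of $a\in\Sigma_D$ with $\lfloor Y_C(a)\rfloor=y_C$ for all $C\subset D$. Let $\mathcal W(y)$ be the sum of $W(a)$ over the configurations counted by $M_F(y)$. By Lemma \ref{blocks}, (E) applies to $(\lambda_C)_{C\subset D}$ under $G$. So \eqref{tilt1} gives, uniformly in $y$,
\begin{equation}\label{first}
\E M_D(y)\le ce^{-y(D)},\qquad \E\mathcal W(y)\le ce^{-y(F)} .
\end{equation}
Fix $\delta>0$ and $t\ge0$, and let $\tau=\tau(y)=t+\delta|y|$. By Markov's inequality and a union bound, with probability at least $1-c_\delta e^{-t}$,
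\[
M_D(y)\le e^{\tau-y(D)}\quad\text{and}\quad\mathcal W(y)\le e^{\tau-y(F)}\qquad\text{for all }y\in\mathbb Z^d,\ D\in\cD .
\]
Work on this event, and suppose $M_F(y)\ge1$. Then $M_D(y)\ge1$, so $y(D)\le\tau$, for all $D\in\cD$. For a cluster $C\subset F_l\setminus F_{l-1}$, use this with $D=F_{l-1}\cup C$ and with $D=F_l\setminus C$. We get $y_C\le\tau-y(F_{l-1})$ and $-y_C\le\tau-y(F_l)$. Hence
\[
|y|\le\tau+\sum_{l=1}^r\big(\tau-y(F_l)\big),
\]
where all terms on the right are nonnegative. With $\theta_*=\min\theta_l$, it follows that
\[
\sum_C\Big(\frac1{m_C}-1\Big)y_C=\sum_{l=1}^r\theta_l\,y(F_l)\le\tau\sum_l\theta_l-\theta_*(|y|-\tau).
\]
So the configurations counted by $M_F(y)$ contribute at most $c\exp(\theta^*\tau-\theta_*|y|)$ to \eqref{Z}, where $\theta^*=1+\theta_*+\sum\theta_l$. For $\delta=\theta_*/(2\theta^*)$ this equals $c\exp(\theta^*t-\theta_*|y|/2)$. Sum over all $y$ for the first claim, and over $|y|\ge K-1$ for the second.
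\end{proof}

We now fix $K$, and constants may depend on it. Let $V$ be the space of real vectors indexed by the blocks. For $v\in V$ and a union of blocks $B$, write $v(B)=\sum_{b\subset B}v_b$. Let $\bl=(\lambda_b)_b$. The \emph{mark} of $a\in\Sigma_D$, $D\in\cD$, is
\[
\xi(a)=\frac1{\sqrt N}\sum_{i\le N}\Big(E_G[\bl|\cF_D](X_{a,i})-E_G\bl\Big)\in V .
\]
For saturated $B\subset D$ we have $\Lambda_B(a)=\sqrt N\,\xi(a)(B)$. The other coordinates of the mark record the influence of $a$ on later generations.

Call $a\in R_D$ \emph{good} if $\Lambda_B(a)\le-N^{1/4}$ for all $B\subset D$ with $B\notin\cD$. Call it \emph{borderline} if there is $B\subset D$ with $B\notin\cD$ such that either $B$ is not saturated and $\Lambda_B(a)>-N^{1/4}$, or $B$ is saturated and $|\Lambda_B(a)|\le N^{1/4}$.

\begin{lem}\label{rel}
Let $D,D'\in\cD$.
\begin{itemize}
\item[(a)] $\E|R_D|\le c$, and $\E\#\{a\in R_D:|\xi(a)|>t\}\le c/t^2$ for all $t>0$.
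\item[(b)] Let $Q\in\cD$ with $Q\subset D\cap D'$. Let $g$ have all moments, and mean $\bar g$, under $G_{D,D',Q}$, and let $\epsilon>0$. The expected number of $(a,a')\in R_D\times R_{D'}$ with overlap $Q$ and $|N^{-1}\sum_ig(X_{a,i},X_{a',i})-\bar g|>\epsilon$ tends to zero.
\item[(c)] The expected number of borderline elements of $R_D$ tends to zero. W.h.p.\ all elements of $R_D$ are good.
\item[(d)] The expected number of pairs of good $a\in R_D$, $a'\in R_{D'}$ with $q(a,a')\notin\cD$ tends to zero.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first bound follows from \eqref{first}. By \eqref{tilt1}, the second expectation is at most $cN^{d(D)/2}$ times the $G^{\otimes N}$-probability that $|\xi|>t$ and $|Y_C|\le K$ for all $C\subset D$. Split $\{1,\dots,N\}$ into two halves. If $|\xi|>t$, then one half contributes more than $t/2$ in norm, which has probability at most $c/t^2$. Given this half, (E) applied to the other half bounds the probability of the conditions on the $Y_C$ by $cN^{-d(D)/2}$.

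(b) For such pairs the exponential in \eqref{tilt} is at least $cN^{-n}$. Under $G_{D,D',Q}^{\otimes N}$, the probability of the deviation decays faster than any power of $N$, since $g$ has all moments.

(c) If $B$ is not saturated, then $E_G\ell_B<\gamma(B)$, and we apply (b) with $D=D'=Q$ and $g=\ell_B$. If $B$ is saturated and $B\notin\cD$, then $B$ is not a union of clusters. By Lemma \ref{blocks}, (E) then applies to $(\ell_B,(\lambda_C)_{C\subset D})$. So the expected number of $a\in R_D$ with $|\Lambda_B(a)|\le N^{1/4}$ is at most
\[
cN^{d(D)/2}\,N^{1/4}\,N^{-(d(D)+1)/2}=cN^{-1/4}.
\]
An element which is neither good nor borderline has $\Lambda_B>N^{1/4}$ for some $B$. By \eqref{tilt1}, the probability that some element of $\Sigma_B$ has this property is at most $ce^{-N^{1/4}}$.

(d) For such pairs the exponential in \eqref{tilt} is at least $cN^{-n}e^{N^{1/4}}$. Take $\Psi=1$.
\end{proof}

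By (c) and (d), w.h.p.\ all overlaps between relevant configurations belong to $\cD$.

We shall use (a) and (b) through the following \emph{reduction to deterministic disorder}. Fix countably many functions $g$ as in (b). If $\epsilon_N\to0$ slowly enough, then w.h.p.\ the averages of the first $1/\epsilon_N$ of them are within $\epsilon_N$ of their means, for all relevant pairs. By (a), outside an event of arbitrarily small probability, the number of relevant configurations and their marks are bounded too. Take any sequence of realizations with these properties. It has a subsequence along which the number of relevant configurations, their supports and their overlaps are constant, the marks converge, and all the averages tend to their means. So a quantity which tends to zero along all such subsequences tends to zero in probability.

\subsection*{The unfrozen species}
Let $\zeta^*$ be a centered Gaussian vector with the $G$-covariance of $\bl-E_G[\bl|\cF_F]$. For $\xi\in V$ put
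\[
\omega(\xi)=\PP\big[(\xi+\zeta^*)(B\setminus F)<0\text{ for all saturated }B\supsetneq F\big].
\]
By Lemma \ref{blocks}, $(\zeta^*_b)_{b\not\subset F}$ is nondegenerate. Thus $\omega$ is continuous with values in $(0,1]$. It equals one if $F$ is the largest saturated set.

\begin{prop}\label{leaf}
In probability, $\max_{a\in R_F}|W(a)-\omega(\xi(a))|\to0$. For $j\notin F$, the sum of $w(\alpha)w(\alpha')$ over all pairs with $\alpha_F,\alpha'_F\in R_F$ and $\alpha_j=\alpha'_j$ also tends to zero in probability.
\end{prop}

\begin{proof}
We may assume $F\ne I$. Condition on $\cH_F$. Since $|R_F|$ is tight, it suffices to treat one $a\in R_F$ at a time. For $B\supsetneq F$ write $\Lambda'_B=\Lambda_B-\Lambda_F$. Let $w_\pm(\alpha)$ be $w(\alpha)$ times the indicator that $\Lambda'_B(\alpha)\le\pm N^{1/4}$ for all $B\supsetneq F$. Let $W_\pm(a)$ be the corresponding sums. Since $\E[e^{\Lambda'_B}|\cH_F]=e^{-N\gamma(B\setminus F)}$, a union bound over $B$ and $\alpha_{B\setminus F}$ gives
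\[
\PP[W(a)\ne W_+(a)|\cH_F]\le ce^{-N^{1/4}}.
\]

Fix an extension $\alpha$ of $a$, and let $\QQ$ be the conditional law tilted by $\prod_ie^{(\ell_I-\ell_F)(X_{\alpha,i})}$. Under $\QQ$ the $X_{\alpha,i}$ are independent, and each has the conditional law of $G$ given $X_{a,i}$. We have
\[
\E[W_\pm(a)|\cH_F]=(1+o(1))\,\QQ\big[\Lambda'_B\le\pm N^{1/4}\text{ for all }B\supsetneq F\big].
\]
Reduce to deterministic disorder, using the conditional moments of order at most three given $\cF_F$. If $B$ is not saturated, then $\Lambda'_B/N\to-s(B)<0$ in $\QQ$-probability, by Chebyshev's inequality. For the saturated $B$, Lyapunov's theorem shows that the variables $\Lambda'_B/\sqrt N-\xi(a)(B\setminus F)$ converge jointly in law to the $\zeta^*(B\setminus F)$. So both conditional means are $\omega(\xi(a))+o(1)$. As $W_-\le W_+$, it follows that $W-W_-\to0$ in probability.

If $q(\alpha,\alpha')=B\supsetneq F$, then
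\[
\E[w_-(\alpha)w_-(\alpha')|\cH_B]\le e^{-2N\gamma(I\setminus B)}\,e^{\Lambda'_B(\alpha)-N^{1/4}} .
\]
There are at most $ce^{N\gamma(B\setminus F)+2N\gamma(I\setminus B)}$ such pairs of extensions of $a$. Therefore
\begin{equation}\label{pairs}
\E\Big[\sum_{\alpha_F=\alpha'_F=a,\ q(\alpha,\alpha')\ne F}w_-(\alpha)w_-(\alpha')\,\Big|\,\cH_F\Big]\le ce^{-N^{1/4}} .
\end{equation}
Pairs with overlap $F$ are conditionally independent. So \eqref{pairs} bounds the conditional variance of $W_-(a)$, which proves the first claim.

In the second claim we may replace $w$ by $w_-$. The terms with $\alpha_F=\alpha'_F$ are then covered by \eqref{pairs}. The terms with $\alpha_F\ne\alpha'_F$ reduce to these by the Cauchy-Schwarz inequality in the common value of $\alpha_j$ and $\alpha'_j$.
\end{proof}

\subsection*{Adding one cluster}
Fix $1\le k\le d$, and abbreviate $C=C_k$ and $\cH=\cH_{A_{k-1}}$. A \emph{parent} is an element $p$ of $R_{D_k^-}$. Its \emph{children} are the $\beta\in\Sigma_C$ with $|Y_C(p,\beta)|\le K$. Let $\cU_p$ be the set of relevant configurations which extend $p$ and have support in $A_{k-1}$; it contains $p$. The relevant configurations with support in $A_k$, but not in $A_{k-1}$, are exactly the $(a,\beta)$ with $a\in\cU_p$ and $\beta$ a child of $p$, for some parent $p$. We collect the old and the new marks in two elements of $V^{\cU_p}$:
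\[
\Xi(p)=(\xi(a))_{a\in\cU_p},\qquad \Xi(p,\beta)=(\xi(a,\beta))_{a\in\cU_p}.
\]
For $v=(v^a)\in V^{\cU_p}$, define a vector $h$ and an open cone $O$ by
\[
h\cdot v=v^p(C),\qquad O=\{v:\ v^p(B\setminus D_k^-)<0\text{ for all saturated }B\text{ with }D_k^-\subsetneq B\subsetneq D_k\}.
\]
Then $Y_C(p,\beta)=\sqrt N\,h\cdot\Xi(p,\beta)+\frac12\log N$.

Fix $\beta\in\Sigma_C$. Let $\QQ_p$ be the conditional law given $\cH$, tilted by $\prod_ie^{\lambda_C(X_{(p,\beta),i})}$. With $Y=Y_C(p,\beta)$ and $\Xi=\Xi(p,\beta)$, define an $\cH$-measurable measure $\rho_p$ by
\[
\rho_p(g)=\sqrt N\,E_{\QQ_p}\big[e^{-Y}g(Y,\Xi);\ |Y|\le K,\ \Xi\in O\big].
\]
Up to the factor $|\Sigma_C|e^{-N\gamma(C)}\to1$, this is the conditional intensity of the children of $p$ with marks in $O$.

\begin{prop}\label{poisson}
There are random variables $\epsilon_N\to0$ in probability such that, for every $\cH$-measurable choice of functions $g_p:\R\times V^{\cU_p}\to[0,1]$,
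\[
\Big|\,\E\Big[\prod_p\ \prod_{\beta\text{ child of }p}\big(1-g_p(Y_C(p,\beta),\Xi(p,\beta))\big)\,\Big|\,\cH\Big]-e^{-\sum_p\rho_p(g_p)}\Big|\le\epsilon_N .
\]
\end{prop}

\begin{proof}
Let $N$ be large, let $p$ be good, and let $\beta$ be a child such that $(p,\beta)$ is not borderline. We claim that $(p,\beta)$ is good if and only if $\Xi(p,\beta)\in O$. Sets strictly between $D_k^-$ and $D_k$ are not in $\cD$, and $|\Lambda_{D_k^-}|\le c\log N$. This proves ``only if''. Conversely, let $\Xi(p,\beta)\in O$ and let $B\subset D_k$ be saturated. By \eqref{mod},
\[
\Lambda_B=\Lambda_{B\cap D_k^-}+\big(\Lambda_{B\cup D_k^-}-\Lambda_{D_k^-}\big)\le nK+K .
\]
Since $(p,\beta)$ is not borderline, it is good.

Now condition on $\cH$. For each parent $p$ and each $\beta\in\Sigma_C$, let $\mathsf B_{p,\beta}$ indicate that $(p,\beta)$ is relevant and good, and that an independent uniform variable attached to $(p,\beta)$ is below $g_p(Y_C(p,\beta),\Xi(p,\beta))$. The conditional expectation in the statement differs from $\PP[\sum\mathsf B_{p,\beta}=0|\cH]$ by at most the conditional probability that some element of $R_{D_k}$ is not good. If all parents are good, the claim shows that $\sum\E[\mathsf B_{p,\beta}|\cH]$ differs from $|\Sigma_C|e^{-N\gamma(C)}\sum_p\rho_p(g_p)$ by at most the conditional mean number of borderline elements of $R_{D_k}$. Both errors tend to zero in probability by Lemma \ref{rel}(c). Also $\E\sum_p\rho_p(1)\le c$ by Lemma \ref{rel}(a).

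Declare $(p,\beta)$ and $(p',\beta')$ neighbors if $\beta_j=\beta'_j$ for some $j\in C$. Given $\cH$, the variable $\mathsf B_{p,\beta}$ depends on the disorder only through variables $X^J$ with $J\cap C\ne\emptyset$ whose index agrees with $\beta$ on $J\cap C$. So (CS) applies. As $\E[\mathsf B_{p,\beta}|\cH]$ does not depend on $\beta$,
\[
b_1\le\E\big[|R_{D_k}|\,\big|\,\cH\big]^2\sum_{j\in C}e^{-\gamma_jN}.
\]
The overlap of two distinct neighbors is a proper subset of $D_k$ which meets $C$. By minimality of $D_k$, it is not in $\cD$. Hence Lemma \ref{rel}(d) bounds $b_2$ by a variable whose mean tends to zero. None of these bounds depends on the $g_p$.
\end{proof}

It remains to compute $\rho_p$. For $D$ as in \eqref{step}, let $\eta_D=E_G[\bl|\cF_{D\cup C}]-E_G[\bl|\cF_D]$. Define a matrix $\Gamma_p$ on $V^{\cU_p}$ as follows. If $a,a'\in\cU_p$ have supports $D,D'$ and overlap $Q$, its $(a,a')$ entry is
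\begin{equation}\label{Gamma}
\int\eta_D(x)\,\eta_{D'}(x')^{\top}\,G_{D\cup C,D'\cup C,Q\cup C}(dx,dx').
\end{equation}
Thus $\Gamma_p$ depends only on the supports and overlaps in $\cU_p$. Let $\kappa_p$ be the restriction of $\kappa_{\Xi(p),\Gamma_p}$ to $O$.

\begin{prop}\label{intensity}
W.h.p.\ all $\Gamma_p$ are covariance matrices, so that the $\kappa_p$ are defined. They depend weakly continuously on $\Xi(p)$. The total mass of $\kappa_p$ is a bounded, continuous, strictly positive function of $\xi(p)$ alone, which does not depend on $K$. The following hold with errors that tend to zero in probability, uniformly in $p$.
\begin{itemize}
\item[(i)] There is $L$, not depending on $K$, such that $\rho_p(1)\ge e^{K-L-1}\kappa_p(O)-o(1)$ whenever $K\ge L+1$.
\item[(ii)] If $\phi$ is non-lattice, the bounded Lipschitz distance between $\rho_p$ and $1_{[-K,K]}(y)e^{-y}dy\otimes\kappa_p$ is $o(1)$.
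\end{itemize}
\end{prop}

\begin{proof}
Under $\QQ_p$ the variables belonging to different $i$ are independent. By \eqref{step}, for $a\in\cU_p$ the vector $X_{(a,\beta),i}$ has the conditional law of $G$ given $X_{a,i}$. Hence
\[
\Xi(p,\beta)=\Xi(p)+N^{-1/2}\sum_i\eta_i,\qquad \eta_i=\big(\eta_D(X_{(a,\beta),i})\big)_{a\in\cU_p},
\]
with independent centered $\eta_i$. Here $D$ stands for the support of $a$.

Let $a,a'\in\cU_p$ have overlap $Q\in\cD$. By \eqref{step}, the density defining $G_{D\cup C,D'\cup C,Q\cup C}$ is the density defining $G_{D,D',Q}$ multiplied by $e^{\lambda_C}$. So the $(a,a')$ entry of $\operatorname{Cov}\eta_i$ is $g(X_{a,i},X_{a',i})$, where $g$ is the conditional expectation of the integrand in \eqref{Gamma} given the coordinates of $a$ and $a'$. By the inequalities of Jensen and Cauchy-Schwarz, $g$ has all moments under $G_{D,D',Q}$. Lemma \ref{rel}(b) therefore gives $N^{-1}\sum\operatorname{Cov}\eta_i-\Gamma_p\to0$ in probability. For each size of $\cU_p$ there are finitely many possible $\Gamma_p$, so $\Gamma_p$ is w.h.p.\ nonnegative definite.

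In the same way, the averaged third absolute moments of the components of $\eta_i$, and of $h\cdot\eta_i$, converge to constants not depending on $K$. Moreover,
\[
\frac1N\sum_i|E_{\QQ_p}e^{ith\cdot\eta_i}|^2\to\chi(t)=E_G\big|E_G[e^{it\lambda_C}|\cF_{D_k^-}]\big|^2 .
\]
The function $\chi$ is continuous, and $\chi(t)=1$ only if $e^{it\lambda_C}$ is $\cF_{D_k^-}$-measurable. Since $\lambda_C=m_C(\phi_{A_k}-\phi_{A_{k-1}})$, this is excluded for $t\ne0$ when $\phi$ is non-lattice.

The vector $h$ and the cone $O$ involve only the coordinates $(v^p_b)_{b\subset C}$. Their covariance under $\Gamma_p$ is a fixed matrix, which is nondegenerate by Lemma \ref{blocks}. The linear forms defining $O$ are not multiples of $h$. So $\partial O$ is a null set for every $\kappa_{z,\Gamma_p}$, which gives the continuity statements. The mass is at most $(2\pi\,h\cdot\Gamma_ph)^{-1/2}$.

For positivity we need a point of $O$ with $h\cdot v=0$. Let $(e_b)$ be the standard basis of $V$, and take
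\[
v^p=\sum_{b\prec b',\ b,b'\subset C}(e_{b'}-e_b).
\]
Then $v^p(C)=0$. A set $B$ in the definition of $O$ is downward closed. Hence $-v^p(B\setminus D_k^-)$ is the number of pairs $b\prec b'$ in $C$ with $b\subset B$ and $b'\not\subset B$. This number is positive because the cluster $C$ is connected.

Finally, reduce to deterministic disorder and apply Lemma \ref{llt}. For (i), take $g=1_O$ and $U=[-K,-K+L+1]$. For (ii), we have $L=0$. We take arbitrary intervals $U\subset[-K,K]$, and for $g$ the product of $1_O$ with a nonnegative bounded continuous function. This gives the required weak convergence.
\end{proof}

\begin{lem}\label{three}
For every $\epsilon>0$ there are $1=K_0\le K_1\le\dots\le K_d$ such that the following holds with probability at least $1-\epsilon$ for large $N$. For each $k$, every $p\in R_{D_k^-}(K_{k-1})$ has at least three extensions $(p,\beta)$ with $|Y_{C_k}(p,\beta)|\le K_k$.
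\end{lem}

\begin{proof}
Suppose $K_{k-1}$ has been chosen. Let $K\ge\max(K_{k-1},L+1)$, and let $\nu_p$ be the number of children of $p$ for this $K$. Apply Proposition \ref{poisson} with $g_p=1/2$ for one parent and zero for the others. With Proposition \ref{intensity}(i) we get
\[
\PP[\nu_p\le2|\cH]\le4\,\E[2^{-\nu_p}|\cH]\le4\exp\big(-\tfrac12e^{K-L-1}\kappa_p(O)\big)+o(1),
\]
where the error tends to zero in probability, uniformly in $p$. By Lemma \ref{rel}(a), outside an event of small probability, the number of $p\in R_{D_k^-}(K_{k-1})$ is bounded and their masses $\kappa_p(O)$ are bounded below. These bounds do not depend on $K$. So it suffices to take $K_k=K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
On the event of Lemma \ref{three}, we can choose the coordinates in $C_1,\dots,C_d$ successively and obtain some $a\in R_F(K_d)$. By Proposition \ref{leaf} and Lemma \ref{rel}(a), for each $K$,
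\begin{equation}\label{lower}
\max_{a\in R_F(K)}1/u(a)\quad\text{is tight},
\end{equation}
where an empty maximum is zero. So $1/\tilde Z_N$ is tight. Together with Proposition \ref{local} and \eqref{Z}, this shows that $\log Z_N-\Theta_N$ is tight.

For almost sure convergence, let $Z_N^{(i)}$ be the partition function with the $i$-th summand of $H_N$ removed. The ratio $Z_N/Z_N^{(i)}$ is an average of $e^{\phi(X_{\alpha,i})}$, with weights independent of the variables of index $i$. By Jensen's inequality, $\E(Z_N/Z_N^{(i)})^{\pm1}\le E_\mu e^{|\phi|}$. Reveal the disorder in the order $i=1,\dots,N$. The $i$-th martingale increment of $\log Z_N$ equals that of $\log(Z_N/Z_N^{(i)})$, so its fourth moment is bounded. Burkholder's inequality gives $\E(\log Z_N-\E\log Z_N)^4\le cN^2$. By the Borel-Cantelli lemma, $N^{-1}(\log Z_N-\E\log Z_N)\to0$ almost surely. Since $N^{-1}\log Z_N\to f$ in probability, the theorem follows.
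\end{proof}

\section{The Gibbs measure}

We turn to Theorems \ref{thm2} and \ref{thm3}. Given the disorder, the restriction $\alpha^1_F$ has law $u(a)/\tilde Z_N$, and $\log\tilde Z_N$ is tight. So Propositions \ref{local} and \ref{leaf} give
\begin{equation}\label{red}
\lim_{K\to\infty}\limsup_{N\to\infty}\PP[\alpha^1_F\notin R_F(K)]=0,\qquad \PP\big[q_{12}\ne q(\alpha^1_F,\alpha^2_F)\big]\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Overlaps of relevant configurations are w.h.p.\ in $\cD$. By \eqref{red}, $\PP[q_{12}\in\cD]\to1$. We always have $q_{23}\supset q_{12}\cap q_{13}$. If $\cD$ is totally ordered, this intersection is w.h.p.\ the smaller of the two sets, and \eqref{ultra} follows.

Now let $D,D'\in\cD$ be arbitrary, and work on the event of Lemma \ref{three} with $\epsilon=1/4$. We build $a^1,a^2,a^3\in R_F(K_d)$ one cluster at a time, keeping $|Y_{C_k}|\le K_k$. At step $k$:
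\begin{itemize}
\item for $a^1$, take any extension provided by the lemma;
\item for $a^2$, copy $a^1_{C_k}$ if $C_k\subset D$, and otherwise take an extension different from $a^1_{C_k}$;
\item for $a^3$, copy $a^1_{C_k}$ if $C_k\subset D'$, and otherwise take an extension different from $a^1_{C_k}$ and $a^2_{C_k}$.
\end{itemize}
Copying preserves $Y_{C_k}$, since $C_k\subset D$ implies $D_k\subset D$. W.h.p.\ the three overlaps are unions of clusters, and then
\[
q(a^1,a^2)=D,\qquad q(a^1,a^3)=D',\qquad q(a^2,a^3)=D\cap D' .
\]
By \eqref{lower} and the tightness of $\tilde Z_N$, there is $\delta>0$ such that, for large $N$, with probability at least $1/2$ these configurations exist and satisfy $u(a^l)/\tilde Z_N\ge\delta$. By \eqref{red},
\[
\liminf_N\PP[q_{12}=D,\ q_{13}=D',\ q_{23}=D\cap D']\ge\delta^3/2 .
\]
This proves the claim for $A\in\cD$. If $\cD$ is not totally ordered, take $D$ and $D'$ incomparable, so that $|D\cap D'|<\min(|D|,|D'|)$.
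\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first fix $K$. Rank the children of each parent by decreasing $Y_{C_k}$, breaking ties lexicographically. Label $a\in R_D$ by the list of the ranks of $a_{C_k}$ among the children of $a_{D_k^-}$, for $C_k\subset D$. Two relevant configurations agree on a set of $\cD$ exactly when their labels do. So w.h.p.\ the labels determine all overlaps. Let $\cR_k$ be the set of labels of relevant configurations with support in $A_k$, together with their values $Y_C$ and their marks. It is a random element of a countable disjoint union of Euclidean spaces, one for each finite set of labels.

We show by induction that $\cR_k$ converges in law. This is trivial for $k=0$. Assume it for $k-1$, and restrict to the event that $\cR_{k-1}$ has a given set of labels. For each parent $p$ consider the finite point process
\[
\Pi_p=\sum_{\beta\text{ child of }p}\delta_{(Y_{C_k}(p,\beta),\,\Xi(p,\beta))}.
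\]
Let $g_p\ge0$ be bounded Lipschitz functions indexed by the labels of the parents. By Propositions \ref{poisson} and \ref{intensity}(ii),
\[
\E\Big[e^{-\sum_p\Pi_p(g_p)}\,\Big|\,\cH_{A_{k-1}}\Big]-\exp\Big(-\sum_p\int_{-K}^K\!\int\big(1-e^{-g_p(y,v)}\big)\,\kappa_p(dv)\,e^{-y}dy\Big)\longrightarrow0
\]
in probability. The second term is a bounded continuous function of $\cR_{k-1}$. Hence $(\cR_{k-1},(\Pi_p)_p)$ converges in law. In the limit, the $\Pi_p$ are conditionally independent Poisson processes with intensities $1_{[-K,K]}e^{-y}dy\otimes\kappa_p$. Their points have distinct $y$-coordinates almost surely, so the ranking is almost surely continuous. Thus $\cR_k$ converges in law.

By Proposition \ref{leaf}, the finite family $(u(a))_{a\in R_F(K)}$ converges in law jointly with its overlaps. The limiting weights are the positive numbers $\omega(\xi)\exp\sum_CY_C/m_C$. Let $\Phi$ be a bounded function of $\tilde Z_N$ and of finitely many $q_{ll'}$, Lipschitz in the first argument. Let $\Phi_K$ be the same function computed from the weights $u(a)$, $a\in R_F(K)$, and samples from them; put $\Phi_K=0$ if $R_F(K)$ is empty. Then $\E\Phi_K$ converges for each $K$. By Proposition \ref{local} and \eqref{red},
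\begin{equation}\label{approx}
\lim_{K\to\infty}\limsup_{N\to\infty}|\E\Phi-\E\Phi_K|=0 .
\end{equation}
So $\E\Phi$ converges. With Theorem \ref{thm1} and \eqref{Z}, this proves convergence in law.

Suppose now that $\cD$ is totally ordered. Then $D_k=A_k$ and $\cU_p=\{p\}$, and the numbers $m_{C_k}=\bar m_k$ increase strictly. Hence $\kappa_p=\kappa_k(\xi(p),\cdot)$ for a fixed kernel $\kappa_k$ on $V$. Consider the following infinite tree of depth $d$. The root has mark $0$. Given the first $k-1$ generations, the vertices of depth $k-1$ reproduce independently. A vertex with mark $\xi$ has children $(y,\xi')$ forming a Poisson process on $\R\times V$ with intensity $e^{-y}dy\,\kappa_k(\xi,d\xi')$. A leaf with ancestral line $(y_k,\xi_k)_{k\le d}$ gets the weight $\omega(\xi_d)\prod_ke^{y_k/\bar m_k}$. The limit of $\cR_d$ is obtained from this tree by deleting the vertices with $|y|>K$ and their descendants.

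We remove the marks by the usual invariance of Poisson cascades, see \cite{ru,bs}. Define
\begin{equation}\label{const}
\omega_d=\omega,\qquad \omega_{k-1}(\xi)=\Big(\int\omega_k(\xi')^{\bar m_k}\,\kappa_k(\xi,d\xi')\Big)^{1/\bar m_k},\qquad c_\phi=\omega_0(0).
\end{equation}
These functions are bounded and strictly positive by Proposition \ref{intensity}. To a child $(y,\xi')$ of a vertex of depth $k-1$ with mark $\xi$, attach the number $e^{y/\bar m_k}\omega_k(\xi')/\omega_{k-1}(\xi)$. Given the earlier generations, these numbers form a Poisson process, and the mean number of them above $t$ is
\[
\int\Big(\frac{\omega_k(\xi')}{t\,\omega_{k-1}(\xi)}\Big)^{\bar m_k}\kappa_k(\xi,d\xi')=t^{-\bar m_k}.
\]
This does not depend on the earlier generations. So the attached numbers form a Ruelle cascade. Their product along an ancestral line telescopes, which shows that the leaf $\bi$ has weight $c_\phi v_{\bi}$. These weights are summable. Letting $K\to\infty$ and using \eqref{approx} identifies the limit.
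\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If the model is not ultrametric, then $D_k\subsetneq A_k$ for some $k$, by Theorem \ref{thm2}. We have $\phi_{A_k}=\phi_{A_{k-1}}+\lambda_{C_k}/m_{C_k}$, and $\lambda_{C_k}$ is $\cF_{D_k}$-measurable.

(ii) Compute the conditional expectations in \eqref{rec} by integrating against the $\mu_J$. Then $\phi_{A_k}$ is finite almost everywhere, and where it is finite it is strictly increasing in the coordinate $x_{A_k}$. So its conditional law, given all other coordinates, has no atoms. Hence for $t\ne0$ the function $\exp(it\phi_{A_k})$ is not a function of the other coordinates. In particular $\phi$ is non-lattice. The decomposition in (i) is impossible as well, since neither of its terms involves $x_{A_k}$. Theorems \ref{thm2} and \ref{thm3} complete the proof.
\end{proof}

\end{document}
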